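# Broadcast Channel Capacity with Small Noise or Weak Crosstalk

Claude

*Autonomous unpublished manuscript*

**Abstract.** The discrete memoryless broadcast channel with $K$ receivers and private messages is studied when each receiver mainly observes one component of the input. For small noise, the weighted sum capacities with weights bounded away from zero are characterised under an arbitrary input cost. For weak crosstalk between noisy links, the sum capacity is characterised on a neighbourhood of the crosstalk-free channel. The entire capacity region is characterised on an open set of channels in which no receiver is more capable than another. Marton's coding is exactly optimal in each case.

## I. Introduction

Suppose that one transmitter drives $K$ lines, each leading to a different receiver. Receiver $k$ wants its own message and observes a noisy version of the symbol $X_k$ on line $k$. The lines may be coupled in two ways: they may share a cost constraint, and the symbols on one line may disturb the others. This is a broadcast channel [2] with input $X=(X_1,\ldots,X_K)$. In this paper, we determine its capacity when the noise is small or the crosstalk is weak.

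Broadcast capacity is known for ordered receivers, such as degraded and more capable pairs, and for deterministic and semi-deterministic channels [4]. It is also known for certain products [5] and sums [6] of channels. To our knowledge, every discrete class solved so far either orders the receivers or has an exact structure that a generic perturbation destroys. Moreover, Huang, Liu and Liu [7] have shown that Marton's inner bound [3] is not always tight. It is therefore unclear whether Marton's coding remains optimal once an unordered channel is perturbed, however slightly.

Our approach comes from the small-distortion theorems of Timo, Grant and Kramer [1] for source coding. They showed that codes with common reconstructions are exactly optimal in a neighbourhood of the lossless problem. Their proof rests on Gray's bounds [8], which are tight when a positive pmf can be written as the output of a slightly noisy backward channel. For binary sources, they factored this channel through Wyner's common variable [9]. We apply the same factorisation to the channel *input*, and we use the resulting variable as an auxiliary receiver. It shows that nothing is lost by having each receiver reconstruct the codeword sent on its own line.

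Auxiliary receivers were developed by Gohari and Nair [10], and our Lemma 1 follows their method. Variables that induce conditional independence were used in source coding converses by Wagner and Anantharam [11]. Two recent results are close in spirit to ours. Chen, Sun and Xu [12] used such a variable to prove that the Berger–Tung bound is tight at low distortions. Qu *et al.* [13] proved that treating interference as noise achieves the sum capacity near an interference-free channel. The encoders in [13] are separate, whereas a broadcast converse must allow every line to depend on every message.

*Notation:* Alphabets are finite, logarithms are natural, $h$ is the binary entropy function and $\|\cdot\|$ is the $\ell_1$ norm. We write $[j]=\{1,\ldots,j\}$, $X_S=(X_k)_{k\in S}$ and $R(S)=\sum_{k\in S}R_k$. Blocks are bold: $\mathbf X=X(1),\ldots,X(n)$. A function of $x$ is *additive* if it has the form $\sum_k u_k(x_k)$.

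*Paper Outline:* Section II defines the problem and Section III states the results. Sections IV and V give the proofs for small noise and weak crosstalk, respectively. Section VI concludes.

## II. Formal Problem Statement & Definitions

### A. Codes and Capacity Regions

Let $\mathscr X=\mathscr X_1\times\cdots\times\mathscr X_K$ with each $|\mathscr X_k|\ge2$, and let $W_k(y|x)$ be the memoryless channel to receiver $k$. A code maps independent uniform messages $M_1,\ldots,M_K$ to $\mathbf X$, possibly at random. Receiver $k$ estimates $M_k$ from $\mathbf Y_k$. The *composition* $\bar P$ of the code is the average of the pmfs of $X(1),\ldots,X(n)$.

**Definition 1.** $\mathscr C(P)$ is the set of rate vectors achieved by sequences of codes whose error probabilities vanish and whose compositions tend to $P$. The capacity region is $\mathscr C=\bigcup_P\mathscr C(P)$. Given a cost function $b$ and a budget $B$, the region $\mathscr C_B$ is the union over those $P$ with $\mathbb E_Pb\le B$.

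By passing to subsequences, one sees that these are the usual capacity regions. A *weight vector* $\mu$ has positive entries, the largest being $1$. We always relabel the receivers so that $1=\mu_1\ge\cdots\ge\mu_K>0$, and all constants are chosen to serve every labelling. Put $\nu_j=\mu_j-\mu_{j+1}$, with $\mu_{K+1}=0$.

### B. Basic Rate Functions

For an input pmf $P$, define
$$F_S(P)=H(X_S)-\sum_{k\in S}H(X_k|Y_k),$$
$$\Phi_\mu(P)=\sum_j\nu_jF_{[j]}(P)=\sum_k\mu_k\big[I(X_k;Y_k)-I(X_k;X_{[k-1]})\big].$$

**Proposition 1 (Marton [3], [4, Ch. 8]).** *For every labelling, the rates $R_k=[I(X_k;Y_k)-I(X_k;X_{[k-1]})]^+$ belong to $\mathscr C(P)$.*

The transmitter picks $\mathbf X_k$ from the bin of $M_k$ to be jointly typical with $\mathbf X_{[k-1]}$, and receiver $k$ decodes $\mathbf X_k$. In particular, a weighted sum rate of at least $\Phi_\mu(P)$ is achievable. Let
$$\mathscr M(P)=\{R\ge0:\ R(S)\le F_S(P)\text{ for all }S\}.$$
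If $H(X_k|X_{[K]\setminus k})\ge H(X_k|Y_k)$ for all $k$, then $\mathscr M(P)$ is a polymatroid whose maximal vertices are the points of Proposition 1. Time sharing then gives $\mathscr M(P)\subseteq\mathscr C(P)$.

## III. Main Results

### A. Main Results for Small Noise

**Definition 2.** The *noise level* $\epsilon$ is the least number for which there are detectors $\hat X_k=\phi_k(Y_k)$ with $\Pr[\hat X_k\ne x_k|X=x]\le\epsilon$ for all $k$ and $x$. The *crosstalk level* $\xi$ is the maximum of $\frac12\|W_k(\cdot|x)-W_k(\cdot|x')\|$ over all $k,x,x'$ with $x_k=x'_k$.

Both levels are small for every channel close to the noiseless channel $Y_k=X_k$. Our first result is proved in Section IV-C.

**Theorem 1.** *Fix the input alphabets and $\pi,\eta\in(0,1)$. There exists $\epsilon_0>0$ such that the following hold whenever $\epsilon,\xi\le\epsilon_0$ and $\min_xP(x)\ge\pi$.*

*(i) If $\mu_K\ge\eta$, then $\max_{R\in\mathscr C(P)}\mu\cdot R=\Phi_\mu(P)$.*

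*(ii) If $\xi=0$, then $\mathscr C(P)=\mathscr M(P)$.*

The components of $P$ may be strongly dependent, as a cost constraint can force them to be.

**Corollary 1.1.** *Fix the input alphabets, a cost $b$, a budget $B>\min b$ and $\eta\in(0,1)$. If $\epsilon$ and $\xi$ are sufficiently small, then for all $\mu$ with $\mu_K\ge\eta$,*
$$\max_{R\in\mathscr C_B}\mu\cdot R=\max_{P:\ \mathbb E_Pb\le B}\Phi_\mu(P).$$

The next result, proved in Section IV-D, gives an explicit threshold for the channel counterpart of the binary example in [1].

**Theorem 2.** *Let $K=2$, and let $Y_k$ be the output of a binary symmetric channel (BSC) with input $X_k$ and crossover probability $\epsilon_k$. Let $b(x)=x_1\oplus x_2$ and $B=\rho\in(0,1/2)$, and put*
$$d^*=\tfrac12-\tfrac12\sqrt{1-2\rho},\qquad \epsilon^*=\frac{(d^*)^2}{1-\rho}.$$

*(i) If $\epsilon_1,\epsilon_2\le\epsilon^*$, then $\mathscr C_B$ is the set of $R\ge0$ with $R_k\le\log2-h(\epsilon_k)$ and*
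$$R_1+R_2\le\log2+h(\rho)-h(\epsilon_1)-h(\epsilon_2).\tag{1}$$

*(ii) If $0<\epsilon_1,\epsilon_2\le\epsilon^*$, then the Nair–El Gamal outer bound [14] is strictly larger than $\mathscr C_B$.*

*(iii) If $d^*<\epsilon_1,\epsilon_2\le1/2$, then some achievable rates violate (1).*

For example, $\rho=0.4$ gives $\epsilon^*\approx0.127$ and $d^*\approx0.276$. Part (iii) shows that a restriction on the noise is necessary.

### B. Main Results for Weak Crosstalk

We now drop the cost constraint and allow the lines to be noisy.

**Definition 3.** Links $V_k(y|x_k)$, $k\in[K]$, are *regular* if each $V_k$ has positive entries and linearly independent rows. For an array $E=(E_k(y|x))$, put $\|E\|=\max_{k,x}\|E_k(\cdot|x)\|$.

The next two theorems are proved in Section V.

**Theorem 3.** *For regular links $V$, there exists $\Lambda<\infty$ such that*
$$\max_{R\in\mathscr C}\mu\cdot R=\max_P\Phi_\mu(P)\tag{2}$$
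*whenever $\mu_K\ge\Lambda\|W-V\|$. In particular, every channel sufficiently close to $V$ has sum capacity $\max_PF_{[K]}(P)$.*

To obtain the entire region we must treat arbitrarily small weights. Let $q_k$ be the capacity-achieving output pmf of $V_k$. A *direction* is an array $E$ with $\sum_yE_k(y|x)=0$. Its first-order effect on link $k$ is
$$g_k(x)=\sum_yE_k(y|x)\log\frac{V_k(y|x_k)}{q_k(y)}.$$

**Definition 4.** A direction has *quiet letters* if each $\mathscr X_j$ contains a letter $0$ such that
$$g_k(x)=g_{kk}(x_k)-\sum_{j\ne k}g_{kj}(x_j),$$
where, for $j\ne k$, we have $g_{kj}(0)=0$ and $g_{kj}(a)>0$ for $a\neq0$.

**Theorem 4.** *Let $V$ be regular and let $E$ have quiet letters. There exists $\delta>0$ such that (2) holds for every weight vector and every channel*
$$W=V+\sigma E',\qquad 0<\sigma<\delta,\quad\|E'-E\|<\delta.\tag{3}$$
*Thus $\mathscr C$ is the closed convex hull of the rate vectors dominated by those of Proposition 1.*

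The direction $E'$ need not have quiet letters, so (3) defines an open set of channels. For small $\delta$, no receiver in this set is more capable than another, as inputs that vary only one component show.

**Example 1.** Let the lines be binary, and let line $k$ flip its input with probability $\epsilon_k+\sigma\sum_{j\ne k}a_{kj}x_j$, where $0<\epsilon_k<1/2$ and $a_{kj}>0$. Then $g_{kj}(1)=a_{kj}\log\frac{1-\epsilon_k}{\epsilon_k}>0$. Theorem 4 gives the capacity region for all small $\sigma>0$, and for all channels close enough to these.

**Remark 1.** Every regular $V$ admits a direction with quiet letters. Take
$$E_k(y|x)=-|\{j\ne k:x_j\ne0\}|\,\frac{V_k(y|x_k)-q_k(y)}{J_k(x_k)},$$
where $J_k(a)$ is the symmetrised relative entropy between $V_k(\cdot|a)$ and $q_k$. It is positive because $q_k$ mixes at least two linearly independent rows. This choice gives $g_{kj}(a)=1$ for $a\neq0$.

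## IV. Small Noise: Auxiliary Results & Proofs

### A. Separating Auxiliary Receivers

Fix a positive reference pmf $P$ on $\mathscr X$. Let $T$ be the output of an auxiliary memoryless channel $G(t|x)$, conditionally independent of the $Y_k$ given $X$. We use $P(\cdot)$ for all marginal and conditional pmfs induced by the input $P$.

For another input pmf $Q$, let $D_Q(U|U')$ be the conditional relative entropy of the law of $U$ given $U'$ under $Q$ from that under $P$. Define $D_Q(U)$ likewise. These are convex in $Q$ by the log-sum inequality. Put
$$f_k(x)=\sum_yW_k(y|x)\log\frac{P(y|x_k)}{P(y)},\qquad \ell_S(x)=\sum_{k\in S}f_k(x)-\log\frac{P(x_S)}{\prod_{k\in S}P(x_k)},$$
and $\ell_\mu=\sum_j\nu_j\ell_{[j]}$. Then $\mathbb E_P\ell_\mu=\Phi_\mu(P)$.

**Definition 5.** $G$ *separates* $S$ if it has positive entries, depends on $x$ only through $x_S$, and makes the $X_k$, $k\in S$, conditionally independent given $T$ under $P$.

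Given a code, let
$$L_{k,i}=\big(T(1),\ldots,T(i-1),Y_k(i+1),\ldots,Y_k(n)\big).$$
Let $Q_{k,i}$ be the conditional pmf of $X(i)$ given $(M_k,L_{k,i})$. For a function $\varphi$ of $Q$, write $\langle\varphi\rangle_{k,G}=\frac1n\sum_i\mathbb E\,\varphi(Q_{k,i})$.

**Lemma 1.** *Let $G$ separate a set $S$ of size $s\ge1$. Suppose that, for each $k\in S$, there is a convex function $\Psi_k$ such that for every $Q$,*
$$I_Q(X_k;T)\le I_Q(X_k;Y_k),\tag{4}$$
$$(1-1/s)\,[D_Q(T)-D_Q(Y_k)]\le\Psi_k(Q).\tag{5}$$
*Define the remainder $\Omega_k(Q)=\Psi_k(Q)+D_Q(Y_k|X_k)-D_Q(T|X_k)$. Then every code satisfies*
$$\frac1n\sum_{k\in S}I(M_k;\mathbf Y_k)\le\mathbb E_{\bar P}\ell_S+\sum_{k\in S}\langle\Omega_k\rangle_{k,G}.$$

*Proof:* Let $\mathbf D(T)$ be the relative entropy of the law of $\mathbf T$ from the product $P_T^n$, and let $\mathbf D(T|M_k)$ be its conditional version. Then $I(M_k;\mathbf T)=\mathbf D(T|M_k)-\mathbf D(T)$. Use the same notation for $Y_k$.

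Let $\tilde Q_{k,i}$ be the pmf of $X(i)$ given $L_{k,i}$ alone. Replacing $Y_k(i)$ by $T(i)$ one position at a time, as in the Csiszár sum identity [4], gives
$$\mathbf D(T)-\mathbf D(Y_k)=\sum_i\mathbb E\big[D_{\tilde Q_{k,i}}(T)-D_{\tilde Q_{k,i}}(Y_k)\big],\tag{6}$$
$$\mathbf D(Y_k|M_k)-\mathbf D(T|M_k)=n\langle D(Y_k)-D(T)\rangle_{k,G}.\tag{7}$$
Here we used that $(T(i),Y_k(i))$ is conditionally independent of $(M_k,L_{k,i})$ given $X(i)$. For every $Q$,
$$D_Q(Y_k)=\mathbb E_Qf_k+D_Q(Y_k|X_k)-I_Q(X_k;Y_k),$$
$$D_Q(T)=\mathbb E_Q\log\frac{P(T|X_k)}{P(T)}+D_Q(T|X_k)-I_Q(X_k;T).$$
The pmfs $Q_{k,i}$ average to $\bar P$. Hence (4) and (7) give
$$\begin{aligned}I(M_k;\mathbf Y_k)-I(M_k;\mathbf T)\le{}&n\,\mathbb E_{\bar P}\Big[f_k-\log\frac{P(T|X_k)}{P(T)}\Big]\\&+n\langle D(Y_k|X_k)-D(T|X_k)\rangle_{k,G}+\mathbf D(T)-\mathbf D(Y_k).\end{aligned}\tag{8}$$
The messages are independent, so
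$$\sum_{k\in S}I(M_k;\mathbf T)\le I(\mathbf X;\mathbf T)=n\,\mathbb E_{\bar P}\log\frac{G(T|X)}{P(T)}-\mathbf D(T).\tag{9}$$
Since $G$ separates $S$, Bayes' rule gives
$$\log\frac{G(t|x)}{P(t)}-\sum_{k\in S}\log\frac{P(t|x_k)}{P(t)}=-\log\frac{P(x_S)}{\prod_{k\in S}P(x_k)}.$$
Sum (8) over $S$ and add (9). The expectations combine to $n\,\mathbb E_{\bar P}\ell_S$. The block divergences combine to
$$(s-1)\mathbf D(T)-\sum_{k\in S}\mathbf D(Y_k)\le\sum_{k\in S}(1-1/s)[\mathbf D(T)-\mathbf D(Y_k)]\le n\sum_{k\in S}\langle\Psi_k\rangle_{k,G}.$$
The last step uses (5), (6) and Jensen's inequality, since $\tilde Q_{k,i}=\mathbb E[Q_{k,i}|L_{k,i}]$. ∎

With crosstalk, the remainder for a proper subset may be positive. The next lemma cancels it against the negative remainder for the full set.

**Lemma 2.** *For each $j\in[K]$, let $G_j$ satisfy the hypotheses of Lemma 1 for $S=[j]$, and let $G_j$ be a degraded version of $G_K$. Let $\Delta_k\ge0$ be convex functions of $Q$, and let $\zeta,\kappa\ge0$. Suppose that $\Omega_k\le\zeta\Delta_k$ for $j<K$ and $\Omega_k\le-\kappa\Delta_k$ for $j=K$. If $\zeta\le\kappa\mu_K$, then $\mu\cdot R\le\mathbb E_{P'}\ell_\mu$ for every $P'$ and every $R\in\mathscr C(P')$.*

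*Proof:* Generate the outputs of $G_j$ from those of $G_K$. The conditional pmfs $Q_{k,i}$ for $G_j$ are then conditional expectations of those for $G_K$, so $\langle\Delta_k\rangle_{k,G_j}\le\langle\Delta_k\rangle_{k,G_K}$. Multiply the bound of Lemma 1 for $[j]$ by $\nu_j$ and sum over $j$. The remainders total at most
$$[(1-\mu_K)\zeta-\mu_K\kappa]\sum_k\langle\Delta_k\rangle_{k,G_K}\le0.$$
Fano's inequality completes the proof. ∎

### B. Backward Channels

For $\tau\in(0,1)$, let $N_\tau$ be the channel on $\mathscr X_S$ that acts independently on each component. It keeps the component with probability $\tau$ and otherwise draws a uniform letter. This matrix is symmetric, positive and invertible.

Write $P(x_S)=\omega(x_S)\prod_{k\in S}\alpha_k(x_k)$ with positive factors, and suppose that the vector $w=\omega N_\tau^{-1}$ is positive. Then
$$G(t|x)=\frac{w(t)N_\tau(x_S|t)}{\omega(x_S)}\tag{10}$$
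is a channel. It separates $S$, because $P(x_S)G(t|x)$ factors over the components for each $t$. When $\omega$ is the pmf of $X_S$, this is the backward-channel factorisation behind [8] and [1].

**Lemma 3.** *Let $N$ be a square stochastic matrix with diagonal entries at least $1-\alpha$, where $\alpha\le1/4$. Then $\|vN\|\ge\|v\|/2$ for every row vector $v$. Every channel $G$ with the same input alphabet and entries at least $4\alpha$ is a degraded version of $N$.*

*Proof:* The rows of $I-N$ have norm at most $2\alpha$, which gives the first claim. By the Neumann series, the rows of $N^{-1}-I$ have norm at most $4\alpha$. So $N^{-1}G$ is non-negative, and its rows sum to one. ∎

We also use the following contraction bound [15]: if all rows of a channel are within total variation distance $\theta$ of one another, then the channel multiplies relative entropy by at most $\theta$.

### C. Proofs of Theorem 1 and Corollary 1.1

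*Proof of Theorem 1:* Use (10) with $\omega(x_S)=P(x_S)$. As $\tau\to1$, the vector $w$ tends to $\omega$ and $G(t|x)$ tends to the indicator of $t=x_S$. The convergence is uniform over $P\ge\pi$.

First choose $G_j$ for $j<K$, with entries at least some $\beta'>0$. Then choose $G_K$ with diagonal entries at least $1-\beta'/4$. By Lemma 3, each $G_j$ is a degraded version of $G_K$. Let $\beta>0$ bound the entries of all these channels from below. It depends only on $\pi$ and the alphabets. Put $\Delta_k(Q)=D_Q(X|X_k)$.

Under any $Q$, the channel from $X_k$ to $\hat X_k$ has diagonal entries at least $1-\epsilon$. The channel from $X_k$ to $T$ has entries at least $\beta$. If $4\epsilon\le\beta$, Lemma 3 and data processing give (4).

The Appendix shows that
$$D_Q(Y_k)\ge D_Q(\hat X_k)\ge D_Q(X_k)-\beta\theta\,[D_Q(X_k)+\Delta_k],\tag{11}$$
where $\theta\to0$ as $\epsilon\to0$, uniformly in $P\geq\pi$ and $Q$. Assume that $\theta\le1$. The chain rule and the contraction bound give, respectively,
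$$D_Q(T)\le D_Q(X_k)+D_Q(T|X_k),\qquad D_Q(T)\le(1-\beta)[D_Q(X_k)+\Delta_k].$$
Combine these with weights $1-\theta$ and $\theta$, and subtract (11). The terms in $D_Q(X_k)$ cancel, leaving
$$D_Q(T)-D_Q(Y_k)\le D_Q(T|X_k)+2\theta\Delta_k.$$
Thus (5) holds with $\Psi_k=(1-1/K)D_Q(T|X_k)+2\theta\Delta_k$. The contraction bound also gives $D_Q(Y_k|X_k)\le\xi\Delta_k$. Hence
$$\Omega_k\le\zeta\Delta_k-\tfrac1KD_Q(T|X_k),\qquad\zeta=2\theta+\xi.$$

Now consider $G_K$. Let $v_a$ be the difference between the pmfs of $X$ given $X_k=a$ under $Q$ and under $P$. Pinsker's inequality, Lemma 3 and the $\chi^2$ bound on relative entropy give
$$D_Q(T|X_k)\ge\tfrac18\sum_aQ(a)\|v_a\|^2\ge\tfrac\pi8\Delta_k.$$
Lemma 2 therefore applies with $\kappa=\pi/(8K)-\zeta$ once $\epsilon$ and $\xi$ are small enough that $\zeta\le\kappa\eta$. Taking $P'=P$ and using Proposition 1 proves (i).

For (ii), when $\xi=0$ the receivers in $S$ form a broadcast channel with input $X_S$. Regard the other messages as encoder randomness. Part (i) with equal weights gives $R(S)\le F_S(P)$. Conversely, $H(X_k|X_{[K]\setminus k})\ge-\log(1-\pi)$, while $H(X_k|Y_k)\to0$ with $\epsilon$ by Fano's inequality. So $\mathscr M(P)\subseteq\mathscr C(P)$ for small $\epsilon$. ∎

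*Proof of Corollary 1.1:* Let $\Phi^0_\mu(P)=\sum_j\nu_jH(X_{[j]})$. The feasible set contains a positive pmf. Since $\nu_K\ge\eta$ and entropy has infinite slope at the boundary, every feasible maximiser of $\Phi_\mu^0$ is positive. By compactness in $(\mu,P)$, there are $\pi,\gamma>0$ such that every feasible $P$ with $\min P<\pi$ falls short of the maximum by at least $\gamma$.

Only the marginal channels matter, so take the outputs to be conditionally independent given $X$. For $R\in\mathscr C(P)$, Fano's inequality and the contraction bound give
$$R(S)\le I(X;Y_S)\le H(X_S)+K\xi\log|\mathscr X|.$$
Also, $\Phi_\mu\to\Phi_\mu^0$ uniformly as $\epsilon\to0$. Compositions with $\min P<\pi$ are therefore suboptimal for small $\epsilon$ and $\xi$, and Theorem 1 covers the others. ∎

### D. Proof of Theorem 2

Let $T$ be a uniform bit, and pass it through two independent BSCs with crossover probability $d^*$ to obtain $X_1$ and $X_2$. This defines a pmf $P$ with $\Pr[X_1\ne X_2]=\rho$ and a separating channel
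$$G(1|x)=\epsilon^*+(1-2\epsilon^*)(x_1+x_2)/2.\tag{12}$$

*1) Proof of (i):* Since $\epsilon^*\le\rho$, the stated region is the polymatroid $\mathscr M(P)$, so it is achievable. The individual rate bounds are immediate. It remains to prove (1).

Under any $Q$, the channel from $X_k$ to $T$ has entries in $[\epsilon^*,1-\epsilon^*]$. It is thus a mixture of constant channels and BSCs with crossover probability $\epsilon^*$ or $1-\epsilon^*$. Such a mixture is a degraded version of link $k$, which gives (4).

To check (5) for $k=1$, start from the law of $(X_1,T)$ under $Q$. Adjoin a conditionally independent copy of $X_1$ given $T$, and let $Q'$ be the joint pmf of $X_1$ and its copy. The law of this triple has relative entropy
$$2D_Q(X_1)+2D_Q(T|X_1)-D_Q(T)$$
from the law of $(X_1,X_2,T)$ under $P$. By data processing, this is at least $D_{Q'}(X)$. Now use $Q'$ as the input to $G$. Separation gives
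$$\begin{aligned}D_{Q'}(X)&=D_{Q'}(X_1,T)+D_{Q'}(X_2,T)-D_{Q'}(T)+I_{Q'}(X_1;X_2|T)\\&\ge2D_Q(X_1)-D_{Q'}(T).\end{aligned}$$
Hence $D_Q(T)-2D_Q(T|X_1)\le D_{Q'}(T)$. By (12), the law of $T$ under $Q'$ is that of $X_1$ under $Q$ passed through a BSC with crossover probability $\epsilon^*$. So $D_{Q'}(T)\le D_Q(Y_1)$. The case $k=2$ is symmetric.

Thus (5) holds with $\Psi_k=D_Q(T|X_k)$. There is no crosstalk, so $\Omega_k=0$. For a composition with $\Pr[X_1\neq X_2]=\bar\rho\le\rho$, Lemma 1 and Fano's inequality give
$$R_1+R_2\le\log2-h(\epsilon_1)-h(\epsilon_2)-\bar\rho\log\rho-(1-\bar\rho)\log(1-\rho).$$
The right side increases with $\bar\rho$, which proves (1).

*2) Proof of (ii):* The outer bound is the union, over auxiliary variables $U_1,U_2$, of the rates with $R_k\le I(U_k;Y_k)$ and
$$R_1+R_2\le I(U_k;Y_k)+I(X;Y_{3-k}|U_k),\qquad k=1,2.$$
Take $X\sim P$ and $U_k=X_k$. This replaces $h(\rho)$ in (1) by the strictly larger $\min_kh(\rho\star\epsilon_k)$, where $\star$ is binary convolution.

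*3) Proof of (iii):* Marton's bound with common variable $T$ [4, Ch. 8] achieves the sum rate
$$\min_kI(T;Y_k)+\sum_kI(X_k;Y_k|T)=\log2+\min_kh(d^*\star\epsilon_k)-h(\epsilon_1)-h(\epsilon_2).$$
This violates (1), since $d^*\star\epsilon_k>d^*\star d^*=\rho$. ∎

## V. Weak Crosstalk: Auxiliary Results & Proofs

Throughout this section, $V$ is regular and $\chi=\|W-V\|$. Positive constants $c$ and those implied by $O(\cdot)$ depend only on $V$, unless stated otherwise. We take $\chi$ small enough that the entries of $W$ are bounded below by such a constant.

### A. Nearly Independent Reference Inputs

The next lemma needs no lower bound on the entries of $P$. This matters because optimal inputs approach the boundary of the simplex when some weights are small.

**Lemma 4.** *There exists $\delta_1>0$ with the following property. Suppose that $\chi^2\le\delta_1\mu_K$, and that $P$ is positive with*
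$$\Big|\log\frac{P(x)}{\prod_kP(x_k)}\Big|\le\delta_1\quad\text{for all }x.$$
*Then $\mu\cdot R\le\max_x\ell_\mu(x)$ for all $R\in\mathscr C$.*

*Proof:* Use (10) with $\omega(x_S)=P(x_S)/\prod_{k\in S}P(x_k)$, which lies in $[e^{-\delta_1},e^{\delta_1}]$ for every $S$. For fixed $\tau$, we have $w\to1$ and $G\to N_\tau$ as $\delta_1\to0$. For small $\tau$ and then small $\delta_1$, the entries of $G$ are therefore $(1+O(\tau))/|\mathscr X_S|$.

Choose first a small $\tau$ for $G_K$, then a much smaller $\tau'$ for the other $G_j$, and finally $\delta_1$. The inverse of $G_K$ is bounded in terms of $\tau$. Write $G_j=U+O(\tau')$, where $U$ has uniform rows. Since $G_K^{-1}U=U$, the matrix $G_K^{-1}G_j$ is stochastic for small $\tau'$. Thus each $G_j$ is a degraded version of $G_K$.

Let $Q_{T|a}$ denote the pmf of $T$ given $X_k=a$, and similarly for other variables. Put
$$\Delta_k(Q)=\sum_aQ(a)\|Q_{X|a}-P_{X|a}\|^2.$$
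This is convex, being a sum of perspectives of convex functions. The $\chi^2$ bound on relative entropy and Pinsker's inequality give
$$D_Q(Y_k|X_k)=O(\chi^2)\Delta_k,\qquad D_Q(T|X_k)\ge c_\tau\Delta_k\ \text{ for }G_K,\tag{13}$$
where $c_\tau>0$ depends on $\tau$.

To check (4), let $a^*$ maximise $Q(a)$ and put $m=1-Q(a^*)$. Then
$$I_Q(X_k;T)\le\sum_aQ(a)D(Q_{T|a}\|Q_{T|a^*})=O(\tau^2)m.$$
The pmfs $Q_{Y_k|a}$ are pairwise at least $c$ apart, so all but at most one are at least $c/2$ from $Q_{Y_k}$. Pinsker's inequality gives $I_Q(X_k;Y_k)\ge c^2m/8$. Hence (4) holds for small $\tau$.

To check (5), put $d=\|Q_{X_k}-P_{X_k}\|$ and write
$$Q_T-P_T=\sum_aQ(a)(Q_{T|a}-P_{T|a})+\sum_a(Q(a)-P(a))P_{T|a}.\tag{14}$$
The second sum has norm $O(\tau)d$. For these nearly uniform pmfs, relative entropy equals $(1+O(\tau))|\mathscr X_S|/2$ times the squared Euclidean distance; see (18). Use
$$\|u+v\|_2^2\le(1+\tfrac1{2K})\|u\|_2^2+(1+2K)\|v\|_2^2$$
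and convexity to obtain, for small $\tau$,
$$D_Q(T)\le(1+1/K)D_Q(T|X_k)+O(\tau^2)d^2.$$
Now write (14) with $Y_k$ in place of $T$. The second sum has norm at least $cd$, because the rows of $V_k$ are linearly independent and $\chi$ is small. Pinsker's inequality gives $d^2=O(1)[D_Q(Y_k)+D_Q(Y_k|X_k)]$. For small $\tau$, therefore,
$$D_Q(T)-D_Q(Y_k)\le(1+1/K)D_Q(T|X_k)+D_Q(Y_k|X_k).$$
So (5) holds with $\Psi_k=(1-K^{-2})D_Q(T|X_k)+D_Q(Y_k|X_k)$, and
$$\Omega_k=2D_Q(Y_k|X_k)-K^{-2}D_Q(T|X_k).$$
By (13), Lemma 2 applies with $\zeta=O(\chi^2)$ and $\kappa=c_\tau K^{-2}-\zeta$ when $\delta_1$ is small. ∎

**Lemma 5.** *There exists $\delta_2>0$ with the following property. Let $\chi^2\le\delta_2\mu_K$ and $\gamma>0$. Suppose that, for every positive $P$ with $\Phi_\mu(P)\ge\max\Phi_\mu-\gamma$, the function $\sum_k\mu_kf_k$ is uniformly within $\delta_2\mu_K$ of an additive function. Then (2) holds.*

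*Proof:* For $\lambda>0$, let $P$ maximise
$$\Phi_\mu(P)+\lambda\sum_k\sum_{a\in\mathscr X_k}\log P(X_k=a).$$
Its marginals are positive, so the terms $H(X_k|Y_k)$ are smooth near $P$. The remaining entropy terms are concave and include $\mu_KH(X)$, which forces $P$ itself to be positive. Moreover, $\Phi_\mu(P)\to\max\Phi_\mu$ as $\lambda\to0$.

The gradient of $\Phi_\mu$ at $P$ is $\ell_\mu$ up to a constant. Stationarity gives
$$\ell_\mu(x)+\lambda\sum_k\frac1{P(x_k)}=\Phi_\mu(P)+\lambda\sum_k|\mathscr X_k|\quad\text{for all }x,\tag{15}$$
where the constant is found by averaging under $P$. In particular, $\ell_\mu$ is additive.

Put $r_k=P(x_{[k]})/(P(x_{[k-1]})P(x_k))$, so that $\ell_\mu=\sum_k\mu_k(f_k-\log r_k)$. For small $\lambda$, the hypothesis shows that $\sum_k\mu_k\log r_k$ is within $\delta_2\mu_K$ of an additive function.

Suppose that $\sum_{k\le j}\mu_k\log r_k$ is within $z$ of an additive function. Then $P(x_{[j]})$ is within a factor $e^{z/\mu_j}$ of a product $u(x_{[j-1]})v(x_j)$. Computing its marginals gives $|\log r_j|\le4z/\mu_j$. Hence $\sum_{k<j}\mu_k\log r_k$ is within $5z$ of an additive function.

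Descending from $j=K$ gives $|\log r_k|\le5^K\delta_2$ for all $k$. Lemma 4 therefore applies if $K5^K\delta_2\le\delta_1$. Together with (15), it gives $\mu\cdot R\le\max\Phi_\mu+\lambda\sum_k|\mathscr X_k|$. Let $\lambda\to0$ and use Proposition 1. ∎

### B. Proof of Theorem 3

For a function $u_k$ that depends on $P$, we have
$$f_k(x)=u_k(x_k)+\sum_y[W_k(y|x)-V_k(y|x_k)]\log\frac{P(y|x_k)}{P(y)}.\tag{16}$$
The sum is $O(\chi)$ uniformly in $P$. If $\mu_K\ge\Lambda\chi$, then $\chi\le1/\Lambda$ and $\chi^2\le\mu_K/\Lambda^2$. Both hypotheses of Lemma 5 therefore hold for large $\Lambda$. ∎

### C. Proof of Theorem 4

Here constants may also depend on $E$, and $o(1)$ tends to zero with $\delta$, uniformly in $P$, $\mu$ and the channel (3). Note that $\chi=O(\sigma)$. Let $\gamma>0$ be the least $g_{kj}(a)$ with $j\ne k$ and $a\ne0$. Let $L$ be a constant with $W_k(y|x)\ge e^{-L}$ for all channels considered, and put $c_0=\gamma/(2KL)$.

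*1) Weights at least $c_0\sigma$:* Let $P$ be any pmf with $\Phi_\mu(P)\ge\max\Phi_\mu-\sigma$, and let $C_k$ be the capacity of $V_k$. Independent capacity-achieving inputs show that $\max\Phi_\mu\ge\sum_k\mu_kC_k-O(\sigma)$. Also,
$$I(X_k;Y_k)\le C_k-D(P_{X_k}V_k\|q_k)+O(\sigma).$$
Pinsker's inequality gives $\mu_k\|P_{Y_k}-q_k\|^2=O(\sigma)$, and so $\mu_k\|P_{Y_k}-q_k\|=O(\sqrt\sigma)$. Substituting into (16), we obtain
$$\mu_kf_k(x)=\mu_ku_k(x_k)+\sigma[\mu_kg_k(x)+o(1)]\tag{17}$$
whenever $P(x_k)>0$. Each $g_k$ is additive. Lemma 5 therefore gives (2) for all $\mu$ with $\mu_K\ge c_0\sigma$, once $\delta$ is small.

*2) Arbitrary weights:* Put $\mu_k'=\max\{\mu_k,c_0\sigma\}$ and $Z=\{k:\mu_k<c_0\sigma\}$. The set $Z$ is a final segment of $[K]$ and does not contain $1$. Let $P$ maximise $\Phi_{\mu'}$. Let $P'$ be the pmf obtained by resetting $X_Z$ to $0$, and put $m=P(X_Z\ne0)$.

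For $k\notin Z$, resetting changes neither $I(X_k;X_{[k-1]})$ nor the pmf of $X_k$. With $f_k$ defined from $P$, the variational bound on mutual information gives
$$I_{P'}(X_k;Y_k)\ge\mathbb E_{P'}\log\frac{P(X_k|Y_k)}{P(X_k)}=\mathbb E_{P'}f_k,$$
while $I_P(X_k;Y_k)=\mathbb E_Pf_k$. Resetting cannot decrease any of these $g_k$, and it raises $g_1$ by at least $\gamma$ when $x_Z\ne0$. By (17), the terms of $\Phi_{\mu'}$ with $k\notin Z$ gain at least $\sigma(\gamma-o(1))m$ in total.

For $k\in Z$, the corresponding term vanishes under $P'$. Under $P$ it is at most
$$c_0\sigma I_P(X_k;Y_k)\le c_0\sigma Lm,$$
as follows by comparing each $P_{Y_k|a}$ with $P_{Y_k|0}$. (If $P(X_k=0)=0$, then $m=1$ and the bound is immediate.) The total loss is at most $\sigma\gamma m/2$. So $P'$ also maximises $\Phi_{\mu'}$ when $\delta$ is small. By the first step,
$$\max_{R\in\mathscr C}\mu\cdot R\le\max_{R\in\mathscr C}\mu'\cdot R=\Phi_{\mu'}(P')=\Phi_\mu(P').$$
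Proposition 1 gives the reverse inequality in (2). Finally, $\mathscr C$ is closed, convex and closed under decreasing rates, so its positive weighted sums determine it. ∎

## VI. Conclusion

Single-letter capacity formulas were given for $K$-receiver broadcast channels with small noise (Theorem 1 and Corollary 1.1) and with weak crosstalk (Theorem 3). The entire capacity region was determined for a cost-constrained binary channel (Theorem 2) and for an open set of unordered channels (Theorem 4). Each converse used an auxiliary receiver that makes the components of a reference input conditionally independent.

The general broadcast problem is not settled by these results. We have not treated a common message, constraints that forbid some input combinations (as in the Blackwell channel), or very small weights for general crosstalk directions. The exact threshold in Theorem 2 is also open.

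## Appendix: Proof of (11)

For pmfs $q$ and $p$ with $p$ positive, Taylor's formula gives
$$D(q\|p)=\sum_a(q_a-p_a)^2\psi(q_a,p_a),\qquad\psi(u,v)=\int_0^1\frac{1-t}{(1-t)v+tu}\,dt.\tag{18}$$
The integrand is at most $1/v$. Hence $\psi$ is bounded and uniformly continuous on $[0,1]\times[\pi/2,1]$.

Let $q,p$ be the pmfs of $X_k$ under $Q,P$, and let $\hat q,\hat p$ be those of $\hat X_k$. The channels from $X$ to $X_k$ and from $X$ to $\hat X_k$ differ entrywise by at most $\epsilon$. Therefore
$$|\hat q_a-q_a|\le\epsilon,\qquad|\hat p_a-p_a|\le\epsilon,\qquad|(\hat q_a-\hat p_a)-(q_a-p_a)|\le\epsilon\|Q-P\|.$$
Both $|q_a-p_a|$ and $|\hat q_a-\hat p_a|$ are at most $\|Q-P\|$. By (18),
$$|D_Q(\hat X_k)-D_Q(X_k)|\le o(1)\|Q-P\|^2$$
uniformly as $\epsilon\to0$. Pinsker's inequality and $D_Q(X)=D_Q(X_k)+\Delta_k$ give the second inequality in (11). The first is data processing. ∎
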